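\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Cstar}{\mathrm C^*}
\newcommand{\EG}{\mathsf E^G}
\newcommand{\Es}{\mathsf E^G_{\mathrm{sep}}}
\newcommand{\KK}{\mathsf{KK}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\CI}{\mathsf{CI}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\gA}{\mathsf A}
\newcommand{\gC}{\mathsf C}
\newcommand{\gD}{\mathsf D}
\newcommand{\K}{\mathbb K}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem*{conv*}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remark*}{Remark}
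\newtheorem{construction}[equation]{Construction}

\begin{document}
\title{Duality in equivariant $E$-theory and the Baum--Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equivariant $E$-theory category of any countable group $G$ is self-dual. The pairing sends two $G$-$\Cstar$-algebras to the $K$-theory of the maximal crossed product of their maximal tensor product. In particular, these $K$-groups detect equivariant $E$-equivalences. We deduce that an exact group satisfies the reduced Baum--Connes conjecture with coefficients if and only if one explicit morphism is invertible in equivariant $E$-theory. Unlike the condition $\gamma=1$, this criterion is compatible with property~(T).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a countable discrete group, and let $P\to\C$ be its Dirac morphism in the sense of Meyer and Nest \cite{MN}. If this morphism is invertible, then $G$ satisfies the Baum--Connes conjecture with coefficients; this is what happens for a-T-menable groups \cite{HK}. The converse is false. For an infinite hyperbolic group with property~(T), the Kazhdan projection prevents $P\to\C$ from being invertible, even in $E$-theory. The conjecture nevertheless holds, by a theorem of Lafforgue \cite{La} whose proof uses non-unitary representations. This leaves open whether the conjecture with coefficients can be expressed at all by an identity in the bivariant $K$-theory of $\Cstar$-algebras.

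Suppose that $G$ is exact, so that it acts amenably on some compact metrizable space $X$. Let $Y$ be the universal unital $\Cstar$-algebra generated by a unital completely positive image of $C(X)$, with the induced action of $G$.

\begin{thm}\label{thm:BC}
An exact group $G$ satisfies the Baum--Connes conjecture with coefficients if and only if the composite $P\to\C\to Y$ is invertible in $G$-equivariant $E$-theory.
\end{thm}

We prove this in \S\ref{sec:BC}. For instance, $P\simeq Y$ for every hyperbolic group, with or without property~(T). The theorem is a criterion, and we do not verify it for any group for which the conjecture is unknown.

The main difficulty is to pass from the vanishing of many $K$-groups to the vanishing of an object. Let $\Es$ be the stable $\infty$-category of equivariant $E$-theory of separable $G$-$\Cstar$-algebras, and let $\EG$ be its presentable completion (see \S\ref{subsec:E}). Consider the spectrum-valued pairing
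\[
\langle A,B\rangle:=K\big((A\otimes_{\max}B)\rtimes_{\max}G\big).
\]
Our main result says that it is perfect.

\begin{thm}\label{thm:selfdual}
For every countable group $G$, the functor
\[
\Phi:\EG\longrightarrow \mathrm{Fun}^{\mathrm L}(\EG,\Sp),\qquad A\longmapsto\langle A,?\rangle,
\]
to colimit preserving functors is an equivalence. If $F:\EG\to\Sp$ preserves colimits and has countable homotopy groups on all separable algebras, then $F\simeq\langle A,?\rangle$ for a separable $G$-$\Cstar$-algebra $A$.
\end{thm}

Bunke and D\"unzinger \cite{BD} proved that $\EG$ is dualizable. For the trivial group, they ask whether every generalized $K$-theory functor has the form $K(?\otimes_{\max}A)$ for a $\Cstar$-algebra $A$ \cite[Problem 3.101]{BD}. Theorem \ref{thm:selfdual} identifies the dual category for every $G$, and it solves the equivariant form of this problem for all countably valued functors. For an arbitrary functor we obtain $A$ only as an object of $\EG$; we do not address whether it comes from a non-separable algebra. The model for this kind of statement is Efimov's rigidity theorem for localizing motives \cite{Ef}, but we do not claim that $\EG$ is rigid.

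Theorem \ref{thm:selfdual} comes from a form of Spanier--Whitehead duality that holds for all separable algebras.

\begin{thm}\label{thm:tower}
For every separable $G$-$\Cstar$-algebra $A$ there are a tower $Z_1\leftarrow Z_2\leftarrow\cdots$ of separable $G$-$\Cstar$-algebras and a point $u$ of $\Omega^\infty\lim_n\langle A,Z_n\rangle$ which, for all separable $B$, induces equivalences
\begin{itemize}
\item[(a)] $\colim_n\map(Z_n,B)\simeq\langle A,B\rangle$,
\item[(b)] $\map(A,B)\simeq\lim_n\langle B,Z_n\rangle$.
\end{itemize}
In particular, if $\langle A,D\rangle\simeq0$ for all separable $D$, then $A\simeq0$ in $\Es$.
\end{thm}

The last claim is (b) with $B=A$. A single dual algebra exists only under finiteness hypotheses \cite{KS}. Other Milnor sequences for $KK$- and $E$-theory are known, in terms of almost commuting projections \cite{WY} or of homotopy classes of homomorphisms \cite{Ca}. The point of (b) is that its terms are ordinary $K$-theory spectra with coefficients.

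\begin{remark*}
The proofs combine several known techniques. We approximate algebras by softening their relations, as in Blackadar's shape theory \cite{Bl}, and we use Higman's linearization trick \cite{Hi}. Our separation arguments are in the style of matrix convexity and of noncommutative real algebraic geometry \cite{EW,HM,HKMV}. Restriction to invariant subspaces plays the same role as in Agler's model theory \cite{Ag}. Proposition \ref{prop:metric} is a relative of Paulsen's similarity theorem \cite{Pa} and of the S-procedure of robust control.
\end{remark*}

\begin{conv*}
The symbols $\otimes$ and $\rtimes$ denote maximal tensor and crossed products, and $\odot$ is the algebraic tensor product. We write $B^+$ for $B$ with a unit adjoined, $SB=C_0(0,1)\otimes B$, and $\K=\K(\ell^2G)$, with matrix units $e_{h,k}$ and the action $\mathrm{Ad}\,\lambda$. The notation $x>0$ means that $x$ is positive and invertible.
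\end{conv*}

\section{Equivariant preliminaries}

\subsection{The $E$-theory category}\label{subsec:E}

We need the following results of \cite{BD}. There is a functor from separable $G$-$\Cstar$-algebras to a stable $\infty$-category $\Es$ with countable colimits, such that:
\begin{itemize}
\item[(E1)] It is universal among the homotopy invariant, equivariantly stable, exact and countable sum preserving functors to such categories.
\item[(E2)] It is a Dwyer--Kan localization, and the homotopy category of $\Es$ is the category of \cite{GHT}. We denote its morphism groups by $E^G(A,B)$.
\item[(E3)] It sends inductive limits of sequences to colimits.
\end{itemize}
The category $\EG$ is $\mathrm{Ind}_{\aleph_1}(\Es)$. By (E1), the symmetric pairing $\langle A,B\rangle$ is defined on $\Es$ and preserves countable colimits in each variable. Hence it extends to $\EG$. We put $\langle A,B\rangle_i:=\pi_i\langle A,B\rangle$.

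\begin{remark}\label{rem:natural}
Let $F,F'$ be additive functors from $\Es$ to abelian groups. Suppose we are given homomorphisms $F(B)\to F'(B)$ for unital $B$, natural for unital equivariant homomorphisms. Using $F(B)=\ker(F(B^+)\to F(\C))$, we obtain a transformation that is natural for all equivariant homomorphisms. By (E2), it is then natural on $\Es$.
\end{remark}

\subsection{Graded algebras}

By a \emph{graded algebra} we mean the full cross-sectional $\Cstar$-algebra $\gC$ of a Fell bundle $(\gC_g)_{g\in G}$; see \cite{Ex}. An example is $B\rtimes G$. Given $g_0,\dots,g_n\in G$, the matrices $T$ with $T_{ij}\in\gC_{g_i^{-1}g_j}$ form a $\Cstar$-algebra. We call them \emph{graded matrices}.

A universal $\Cstar$-algebra on homogeneous generators is graded if its relations are norm bounds on homogeneous polynomials or positivity conditions on graded matrices. Indeed, such relations are preserved by the substitution $y\mapsto y\otimes\deg(y)$, and also by every representation of the resulting Fell bundle.

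To $\gC$ we attach its smash product, the $G$-algebra
\[
\hat\gC:=\overline{\mathrm{span}}\,\{c\otimes e_{h,hg}\mid c\in\gC_g,\ g,h\in G\}\subset\gC\otimes\K,
\]
with $G$ acting on $\K$. This construction preserves inductive limits. The smash product of $B\rtimes G$ is $B\otimes\K$, via $bg\otimes e_{h,hg}\mapsto h(b)\otimes e_{h,hg}$. Thus every graded homomorphism $f:\gC\to M_N(B)\rtimes G$ has a class $[f]\in E^G(\hat\gC,B)$, which is homotopy invariant and additive under block sums.

For $c\in\gC_g$ and $\beta=bg\in B\rtimes G$ we write
\[
\hat c:=c\otimes e_{1,g},\qquad j(c):=\hat c\,g\in\hat\gC\rtimes G,\qquad \beta\boxtimes c:=(b\otimes\hat c)g\in(B\otimes\hat\gC)\rtimes G .
\]
Then $j$ is a graded homomorphism, and $\boxtimes$ is compatible with products and adjoints. Let $B\boxtimes\gC$ be the closed span of all $\beta\boxtimes c$.

\begin{lemma}\label{lemma:corner}
\begin{itemize}
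\item[(a)] The class $[j]$ is the identity of $\hat\gC$.
\item[(b)] $B\boxtimes\gC$ is a full corner of $(B\otimes\hat\gC)\rtimes G$. If $B$ and $\gC$ are unital, its representations are the pairs of representations of $B$ and $\gC$ such that $cb=g(b)c$ for $c\in\gC_g$.
\item[(c)] Let $f:\gC\to M_N(B')\rtimes G$ be graded. The map $\langle B,\hat\gC\rangle_*\to\langle B,B'\rangle_*$ given by $[f]$ is induced by the homomorphism on $B\boxtimes\gC$ that sends $(b\otimes\hat c)g$ to $(b\otimes b')g$, where $f(c)=b'g$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_h:=1\otimes e_{h,h}$, a multiplier of $\hat\gC$.

(a) The homomorphism $\hat\gC\to\hat\gC\otimes\K$ given by $j$ is conjugation by the equivariant isometry $\sum_he_h\otimes\delta_h$ of Hilbert $\hat\gC$-modules.

(b) The corner is cut out by $e_1$, whose translates sum to $1$. The stated relation holds in it. Conversely, a pair as stated on $\mathcal H$ gives a covariant representation on $\ell^2G\otimes\mathcal H$. Here $G$ acts by $\lambda$, the element $b$ acts on $\delta_h\otimes\mathcal H$ by $h^{-1}(b)$, and $c\otimes e_{h,hg}$ acts by $e_{h,hg}\otimes c$. On $\delta_1\otimes\mathcal H$ we recover the given pair.

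(c) The element $(b\otimes\hat c)g$ is mapped to $(b\otimes b'\otimes e_{1,g})g$. After untwisting the inner action on $\K$, this becomes $(b\otimes b')g\otimes e_{1,1}$.
\end{proof}

In particular, for unital $B$ we have
\begin{equation}\label{eq:kernel}
\langle B,\hat\gC\rangle_1=\ker\big(K_1(B\boxtimes\gC^+)\to K_1(B)\big).
\end{equation}

\section{Elimination of generators}

In this section $\mathcal D$ is a unital $\Cstar$-algebra, and ``invertible'' always means invertible over $\mathcal D$.

\subsection{Linearization}

\begin{lemma}\label{lemma:linear}
Let $\mathcal V\subset\mathcal D$ be a linear subspace containing $1$, and let $\mathcal A$ be the closed algebra it generates.
\begin{itemize}
\item[(a)] Every invertible matrix over $\mathcal A$ has the same class in $K_1(\mathcal D)$ as an invertible matrix over $\mathcal V$.
\item[(b)] Let $L_0,L_1\in M_N(\mathcal V)$ be joined by a path of invertibles in $M_N(\mathcal A)$. Then, for some $N'$, the matrices $L_0\oplus1$ and $L_1\oplus1$ are joined by a path of invertibles of the form
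\[
(1-s)(L_0\oplus1)+s(L_1\oplus1)+\textstyle\sum_\alpha f_\alpha(s)v_\alpha,
\]
where the sum is finite, $f_\alpha\in C_0(0,1)$ and $v_\alpha\in M_{N'}(\mathcal V)$.
\end{itemize}
\end{lemma}

\begin{proof}
(b) By approximation, we may assume that the path has this form, except that each $v_\alpha$ is a product of matrices over $\mathcal V$. Write it as $L'+fvw$, where $v$ is a matrix over $\mathcal V$ and $w$ is a shorter product. Factor $f=f'f''$ in $C_0(0,1)$. The path
\[
\begin{pmatrix}L'&f'v\\-f''w&1\end{pmatrix}
\]
differs from $(L'+fvw)\oplus1$ by elementary matrices, and it has the required endpoints. Finitely many such steps remove all products. The proof of (a) is the same, without the parameter.
\end{proof}

\subsection{An abstract criterion}

\begin{thm}\label{thm:elim}
Let $\mathcal B\subset\mathcal D$ be a unital subalgebra, not necessarily closed or self-adjoint. Let $\mathcal Z\subset\mathcal D$ be a subset containing $1$, such that $\mathcal B\cup\mathcal Z$ generates a dense subalgebra. Assume:
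\begin{itemize}
\item[($*$)] For every representation $\pi$ of $\mathcal D$ and every closed $\pi(\mathcal B)$-invariant subspace $\mathcal M$, with projection $Q$, there is a representation $\pi'$ of $\mathcal D$ on $\mathcal M$ such that $\pi'(x)=Q\pi(x)|_{\mathcal M}$ for all $x\in\mathcal B\cup\mathcal Z$.
\end{itemize}
Then every class in $K_1(\mathcal D)$ is represented by an invertible matrix over $\mathcal B$. Two such matrices with the same class are joined, after stabilization, by a path of invertible matrices over $\mathcal B$.
\end{thm}

\begin{proof}
Let $\mathcal V$ be the span of $\mathcal Z\mathcal B$. Since $\mathcal M$ is invariant, the formula in ($*$) holds for all $x\in\mathcal V$.

\emph{Claim: for every invertible $L\in M_N(\mathcal V)$ there is an $H\in M_N(\mathcal B)$ with $\mathrm{Re}(H^*L)>0$.}

If not, the real vector space of all $\mathrm{Re}(H^*L)$ misses the open cone of positive invertible elements. By Hahn--Banach, some state of $M_N(\mathcal D)$ vanishes on it. Replacing $H$ by $iH$, we see that this state vanishes on all $H^*L$. So there are a representation $\pi$ of $\mathcal D$ on $\mathcal H$ and a unit vector $\xi\in\mathcal H^N$ such that $\pi(L)\xi$ is orthogonal to $\pi(M_N(\mathcal B))\xi$. The closure of the latter space is $\mathcal M^N$ for an invariant subspace $\mathcal M$, and it contains $\xi$. Now ($*$) gives $\pi'(L)\xi=0$. This contradicts the invertibility of $L$ and proves the claim.

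An element with positive invertible real part is invertible. Therefore $H$ is invertible, and so is every convex combination of $H$ and $L$. Together with Lemma \ref{lemma:linear}(a), this proves the first assertion.

For the second, Lemma \ref{lemma:linear}(b) joins the two stabilized matrices by a path $L(s)$ of invertibles over $\mathcal V$. The condition $\mathrm{Re}(H^*L(s))>0$ is convex in $H$ and open in $s$. At $s=0,1$ it is satisfied by $H=L(s)$. A partition of unity now gives the required path $H(s)$ over $\mathcal B$.
\end{proof}

\section{The dual tower}\label{sec:tower}

We prove Theorem \ref{thm:tower}. Every separable $G$-algebra $A_0$ is isomorphic in $\Es$ to $S^2A_0\otimes\K$, which is the smash product of $S^2A_0\rtimes G$. So we may assume that
\[
A=\hat\gA,\qquad \gA=C_0(0,1)\otimes\gA_0,
\]
for a separable graded algebra $\gA_0$.

\subsection{Soft relations and their duals}

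For a homogeneous contraction $x\in\gA$, put $y(x):=1-(1-x^*x)^{1/2}$. This is a contraction in $\gA$ of degree $1$, and
\begin{equation}\label{eq:pair}
x^*x+(1-y(x))^*(1-y(x))=1.
\end{equation}
Choose a countable graded $*$-subalgebra over $\mathbb Q(i)$ which is dense in every fibre and closed under $y$. List its homogeneous contractions as $x_1,x_3,x_5,\dots$, and put $x_{2k}:=y(x_{2k-1})$ and $x_0:=1\in\gA^+$. Let $g_i$ be the degree of $x_i$, and let $\gA^\circ$ be the complex span of the $x_i$ with $i\geq1$.

Every $*$-representation of $\gA^\circ$ extends to $\gA$. Indeed, it sends each $x_i$ to a contraction by \eqref{eq:pair}. By rational scaling and approximation of coefficients, it is then contractive on every fibre.

From now on, $n$ runs through the positive even integers. For $r\in M_{n+1}(\C)$ and a tuple $X=(X_1,\dots,X_n)$, we put
\[
r(X):=\sum_{i,j=0}^nr_{ij}X_i^*X_j,\qquad X_0:=1 .
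\]
We call $r$ a \emph{relation of degree $g_r$} if $r(x)=0$ and if $r_{ij}\neq0$ only when $g_i^{-1}g_j=g_r$. Necessarily $r_{00}=0$.

Choose increasing finite sets $R_n$ of relations among $x_0,\dots,x_n$, which span all such relations and contain the relations \eqref{eq:pair} for the pairs $(x_{2k-1},x_{2k})$ with $2k\leq n$. Choose a decreasing sequence $\eta_n\in(0,1/16]$ such that
\begin{equation}\label{eq:eta}
\eta_n+48\sqrt{\eta_n}\,\textstyle\sum_{i,j}|r_{ij}|<1/n\qquad(r\in R_n).
\end{equation}

\begin{construction}
Let $\gA_n$ be the universal graded algebra on generators $X_1,\dots,X_n$ of degrees $g_1,\dots,g_n$, subject to $\|r(X)\|\leq1/n$ for $r\in R_n$. The generators are bounded because of \eqref{eq:pair}. The relations encode the sums, products and adjoints of $\gA^\circ$, so $\gA$ is the inductive limit of the $\gA_n$. Hence $A$ is the inductive limit of the $A_n:=\hat\gA_n$.

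Let $\gD_n$ be the universal graded algebra on generators $z_1,\dots,z_n$ of degrees $g_1,\dots,g_n$, and $t_r$ of degree $g_r$ for $r\in R_n$. The generators are required to have norm at most $1/\eta_n$ and, with $z_0:=1$, to satisfy
\begin{equation}\label{eq:dual}
[z_i^*z_j]_{i,j=0}^n-\sum_{r\in R_n}\big(r\otimes t_r+r^*\otimes t_r^*\big)\ \geq\ \eta_ne_{00}
\end{equation}
in $M_{n+1}(\gD_n^+)$. The zero tuple satisfies these conditions. Sending the additional generators to zero defines maps $\gD_{n+2}\to\gD_n$. We put $D_n:=\hat\gD_n$.
\end{construction}

\begin{defi}
Let $B$ be a unital $G$-algebra. A \emph{tuple} over $B$ consists of elements $\beta_i=b_ig_i\in M_N(B)\rtimes G$ for $1\leq i\leq n$. We set $\beta_0:=1$. The \emph{pencil} of $\beta$ is
\[
L(\beta):=\sum_{i=0}^n\beta_i\boxtimes z_i=1+\sum_{i=1}^nb_iz_i\ \in\ M_N(B\boxtimes\gD_n^+).
\]
We say that $\beta$ is \emph{regular} if $L(\beta)$ is invertible.
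\end{defi}

\begin{lemma}
The element $u_n:=1+\sum_{i=1}^n(\hat x_i\otimes\hat z_i)g_i$ is invertible in $((A\otimes D_n)\rtimes G)^+$.
\end{lemma}

\begin{proof}
It is the pencil of the tuple $\beta_i=j(x_i)$ over $A^+$. For a positive graded matrix $T=[\sum_kT'^*_{ki}T'_{kj}]$ over $\gD_n^+$, with $T'$ graded, we have
\[
\sum_{i,j}\beta_i^*\beta_j\boxtimes T_{ij}=\sum_kq_k^*q_k\geq0,\qquad q_k:=\sum_ig_k^{-1}\beta_i\boxtimes T'_{ki}.
\]
Since $r(\beta)=0$ for $r\in R_n$, the inequality \eqref{eq:dual} gives $u_n^*u_n\geq\eta_n$. Now $A$ is a suspension, so $u_n$ is a path $u(s)$ starting at $1$. The projections $1-u(s)(u(s)^*u(s))^{-1}u(s)^*$ vary continuously and vanish at $s=0$. Hence they all vanish.
\end{proof}

By continuity, there is an increasing function $\nu$ with $\nu(n)>n$ such that
\[
\tilde u_n:=1+\sum_{i=1}^n(\hat X_i\otimes\hat z_i)g_i
\]
is already invertible in $((A_{\nu(n)}\otimes D_n)\rtimes G)^+$. The elements $u_n$, and likewise the $\tilde u_n$, are compatible with the transition maps.

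\begin{lemma}\label{lemma:pencils}
Let $B$ be unital. Every class in $\langle B,D_n\rangle_1$ is the class of $L(\beta)$ for a regular tuple $\beta$. Two regular tuples with the same class are joined by a path of regular tuples, after adding zero blocks.
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:elim} to $\mathcal D=B\boxtimes\gD_n^+$. Let $\mathcal B$ be the algebra generated by $B$ and the $z_i$, and let $\mathcal Z=\{1,z_i^*,t_r,t_r^*\}$.

To check ($*$), note that an invariant subspace $\mathcal M$ reduces $B$. The operators $z_i':=z_i|_{\mathcal M}$ and $t_r':=Qt_r|_{\mathcal M}$ satisfy the norm bounds and the commutation rules of Lemma \ref{lemma:corner}(b). They also satisfy \eqref{eq:dual}, because $z_i'^*z_j'=Qz_i^*z_j|_{\mathcal M}$.

So classes and homotopies can be realized over $\mathcal B$. Lemma \ref{lemma:linear}, for $\mathcal V=B+\sum_iBz_i$, realizes them by matrices of the form $c+\sum_ib_iz_i$. Here $c$ is invertible, being the image under the augmentation $\mathcal D\to B$. Multiply by $c^{-1}$ and use \eqref{eq:kernel}. In the case of a homotopy, $c=1$ at both endpoints, so these are unchanged.
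\end{proof}

\subsection{Metrics}

\begin{defi}
A \emph{metric} for a tuple $\beta$ is an element $p>0$ of $M_N(B)$ such that $\|r(p^{1/2}\beta p^{-1/2})\|<1/n$ for all $r\in R_n$.
\end{defi}

A metric determines a graded homomorphism $\gA_n\to M_N(B)\rtimes G$, namely $X_i\mapsto p^{1/2}\beta_ip^{-1/2}$. The metrics for $\beta$ form a convex set. Indeed, the defining condition reads
\[
\begin{pmatrix}p/n&\sum r_{ij}\beta_i^*p\beta_j\\ \sum \bar r_{ij}\beta_j^*p\beta_i&p/n\end{pmatrix}>0,
\]
which is linear in $p$.

Let $W_m$ be the set of words of length at most $m$ in the letters $1,\dots,n$. The \emph{$m$-th lift} $\beta^{(m)}$ of $\beta$ is the tuple of $W_m\times W_m$ block matrices with coefficients
\[
b_i^{(m)}:=b_i\otimes e_{\emptyset,\emptyset}-\sum_{|w|<m}1\otimes e_{iw,w}.
\]
Its pencil is block triangular, with diagonal $L(\beta),1,\dots,1$. So if $\beta$ is regular, then $\beta^{(m)}$ is regular and has the same class.

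\begin{prop}\label{prop:metric}
If $\beta$ is regular, then $\beta^{(m)}$ has a metric for some $m$.
\end{prop}

\begin{proof}
Put $\eta:=\eta_n$, $\mathfrak B:=M_N(B)$ and $\mathfrak B_m:=M_{W_m}(\mathfrak B)$. Let $\Lambda$ be the $(n+1)\times n$ matrix over $\mathfrak B_m$ whose top row is $(-b_1^{(m)},\dots,-b_n^{(m)})$ and whose other rows form the identity matrix. For $\Theta\geq0$ in $M_{n+1}(\mathfrak B_m)$, write
\[
p:=\Theta_{00},\qquad p_i:=g_i(p),\qquad \Theta_r:=\sum_{i,j}r_{ij}\,g_i^{-1}(\Theta_{ij}).
\]

\emph{Step 1: for some $m$ there is a $\Theta\geq0$ such that}
\begin{equation}\label{eq:LMI}
\begin{pmatrix}\eta p&\Theta_r\\ \Theta_r^*&\eta\,g_r(p)\end{pmatrix}>0\quad(r\in R_n),\qquad
\Lambda^*\big(\eta\,\mathrm{diag}(p_0,\dots,p_n)-\Theta\big)\Lambda>0 .
\end{equation}

Suppose not, and fix $m$. The left hand sides are linear in $\Theta$. By Hahn--Banach, there is a state on the direct sum of the relevant matrix algebras which is $\leq0$ on them for every $\Theta\geq0$. Realize it by vectors $(\zeta_r,\zeta'_r)$ and $(\xi_1,\dots,\xi_n)$, not all zero, in a representation $\mathcal K$ of $\mathfrak B_m$. Put $\xi_0:=-\sum_ib_i^{(m)}\xi_i$. Taking $\Theta_{ij}=g_i(c_i)^*g_j(c_j)$, we find for all $c_0,\dots,c_n\in\mathfrak B_m$:
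\begin{multline}\label{eq:sep}
\Big\|\sum_{i=0}^ng_i(c_i)\xi_i\Big\|^2-2\,\mathrm{Re}\sum_{r,i,j}r_{ij}\big(g_r(c_j)\zeta_r'\,\big|\,c_i\zeta_r\big)\\
\geq\ \eta\sum_r\big(\|c_0\zeta_r\|^2+\|g_r(c_0)\zeta_r'\|^2\big)+\eta\sum_{i=0}^n\|g_i(c_0)\xi_i\|^2 .
\end{multline}

First let $c_i=0$ for $i\geq1$. Since $r_{00}=0$, the left hand side is $\|c_0\xi_0\|^2$. Hence $\xi_0\neq0$. Moreover, the formulas
\[
\delta_i(c\xi_0):=g_i(c)\xi_i,\qquad V_r(c\xi_0):=c\zeta_r,\qquad V_r'(c\xi_0):=g_r(c)\zeta_r'
\]
define operators of norm at most $\eta^{-1/2}$ on $\mathcal K_0:=\overline{\mathfrak B_m\xi_0}$. Put $\theta_r:=V_r^*V_r'$, and extend $\theta_r$ and the $\delta_i$ with $i\geq1$ by zero on $\mathcal K_0^\perp$. These operators have norm at most $1/\eta$, and they satisfy $\delta_ic=g_i(c)\delta_i$ and $\theta_rc=g_r(c)\theta_r$. With $\delta_0=1$, the general case of \eqref{eq:sep} gives
\begin{equation}\label{eq:form}
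\Big\|\sum_{i=0}^n\delta_i\omega_i\Big\|^2-2\,\mathrm{Re}\sum_{r,i,j}r_{ij}(\theta_r\omega_j\,|\,\omega_i)\ \geq\ \eta\|\omega_0\|^2
\end{equation}
for all $\omega_0,\dots,\omega_n\in\mathcal K_0$.

The $\delta_i$ and $\theta_r$ commute with the scalar matrix units. So $\mathcal K=\C^{W_m}\otimes\mathcal H_m$ for a representation $\mathcal H_m$ of $\mathfrak B$, and they act on the second factor. Write $\xi_0=(\xi^w)_{w\in W_m}$ and $\xi:=\xi^\emptyset$. The equation $\xi_0+\sum_ib_i^{(m)}\delta_i\xi_0=0$ says that
\[
\xi+\sum_{i=1}^nb_i\delta_i\xi=0,\qquad \xi^{iw}=\delta_i\xi^w .
\]
Thus $\xi^w=\delta_w\xi$, where $\delta_w$ is the product along $w$. In particular $\xi\neq0$, and we may assume $\|\xi\|=1$. The inequality \eqref{eq:form} holds on the span of all $\mathfrak B\delta_w\xi$ with $|w|\leq m$.

Now pass to an ultraproduct of the $\mathcal H_m$. Let $\mathcal M$ be the closed span of $\mathfrak B\delta_w\xi$ over all words $w$. It is invariant under $\mathfrak B$ and the $\delta_i$, and \eqref{eq:form} holds on it. So the restrictions of the $\delta_i$ and the compressions of the $\theta_r$ satisfy \eqref{eq:dual}. They define a representation of $\mathfrak B\boxtimes\gD_n^+$ in which $L(\beta)\xi=0$. This contradicts regularity.

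\emph{Step 2: if $\Theta$ satisfies \eqref{eq:LMI}, then $p$ is a metric for $\beta^{(m)}$.}

We have $p>0$. Let $T_i$ be the $i$-th column of $\Theta^{1/2}$, and put
\[
w_i:=T_i\,g_i\,p^{-1/2},\qquad \gamma_i:=p^{1/2}\beta_i^{(m)}p^{-1/2}.
\]
Then $w_0$ is an isometry. The first condition in \eqref{eq:LMI} says that $\|\sum r_{ij}w_i^*w_j\|<\eta$ for $r\in R_n$. For the relations \eqref{eq:pair}, this yields $\|w_i\|\leq3$. The diagonal entries of the second condition yield
\[
\|w_i-w_0\gamma_i\|\leq\sqrt\eta\,(1+\|\gamma_i\|).
\]
As $\eta\leq1/16$, it follows that $\|\gamma_i\|\leq5$ and $\|w_i-w_0\gamma_i\|\leq6\sqrt\eta$. Therefore $\|w_i^*w_j-\gamma_i^*\gamma_j\|\leq48\sqrt\eta$. By \eqref{eq:eta}, we get $\|r(\gamma)\|<1/n$.
\end{proof}

\subsection{The evaluation map}

\begin{prop}\label{prop:ev}
There are homomorphisms $\ev_n:\langle B,D_n\rangle_1\to E^G(A_n,B)$, natural in $B\in\Es$, with the following properties. Let
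\[
\alpha_n:E^G(A_{\nu(n)},B)\to\langle B,D_n\rangle_1,\qquad f\mapsto(f\otimes\id)_*[\tilde u_n].
\]
Then $\ev_n\circ\alpha_n$ is induced by $A_n\to A_{\nu(n)}$, and $\alpha_n\circ\ev_{\nu(n)}$ is induced by $D_{\nu(n)}\to D_n$.
\end{prop}

\begin{proof}
Let $B$ be unital and let $\beta$ be regular. Choose a metric $p$ for some $\beta^{(m)}$. Let $\ev_n(\beta)\in E^G(A_n,B)$ be the class of the resulting homomorphism on $\gA_n$.

By convexity, this class does not depend on $p$. For small $\lambda>0$, the element $p\oplus\lambda$ is a metric for $\beta^{(m+1)}$. As $\lambda\to0$, the rescaled tuple converges to $p^{1/2}\beta^{(m)}p^{-1/2}\oplus0$. So the class does not depend on $m$ either.

The class is additive under block sums and vanishes for $\beta=0$. It is constant along paths of regular tuples, by Proposition \ref{prop:metric} applied to $C([0,1],B)$. By Lemma \ref{lemma:pencils}, we obtain a homomorphism on $\langle B,D_n\rangle_1$. It is natural for unital equivariant homomorphisms, so Remark \ref{rem:natural} applies.

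By naturality, it suffices to compute $\ev_n\alpha_n$ on the identity of $A_{\nu(n)}$. The element $\tilde u_n$ is the pencil of $(j(X_1),\dots,j(X_n))$ over $A_{\nu(n)}^+$. Since $\nu(n)>n$, this tuple has the metric $1$. The first claim follows from Lemma \ref{lemma:corner}(a).

For the second claim, we work over $B^+$. Lifting and conjugating do not change the class of a pencil. So a class $y\in\langle B,D_{\nu(n)}\rangle_1$ is represented by a tuple $\gamma$ of length $\nu(n)$ with the metric $1$. By Lemma \ref{lemma:corner}(c), $\alpha_n\ev_{\nu(n)}(y)$ is the class of the pencil of $(\gamma_1,\dots,\gamma_n)$. This is the image of $y$.
\end{proof}

\subsection{The universal property of the tower}

\begin{prop}\label{prop:univ}
For every separable $B$, the map
\[
\kappa:\colim_nE^G(D_n,B)\to\langle A,B\rangle_1,\qquad f\mapsto(\id\otimes f)_*[u_n],
\]
is bijective.
\end{prop}

\begin{proof}
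We construct an inverse $\sigma$. Let $B$ be unital. By \eqref{eq:kernel} and density, a class in $\langle A,B\rangle_1$ is represented by an invertible element
\[
U=1+\sum_{i=1}^k\zeta_i\boxtimes x_i\in\mathfrak B\boxtimes\gA^+,
\]
where $\mathfrak B=M_N(B)$ and $\zeta_i\in\mathfrak Bg_i$. Put $\zeta_0:=1$, and $\zeta_i:=0$ for $i>k$.

\emph{Claim: for all large $n$ there are $t_r\in\mathfrak Bg_r$ such that $(\zeta_i,t_r)$ satisfies the relations of $\gD_n$.}

Consider the $*$-algebra $\mathcal P:=\bigoplus_g\mathfrak Bg\odot(\gA^\circ+\C1)_g$ and its cone $\Sigma$ of sums of Hermitian squares. By \eqref{eq:pair}, every monomial $w=\zeta\boxtimes x_i$ satisfies $\|\zeta\|^2-w^*w\in\Sigma$. Hence
\[
1+\|\zeta\|^2+w+w^*=(1+w)^*(1+w)+\|\zeta\|^2-w^*w\in\Sigma,
\]
and $1$ is an order unit for $\Sigma$.

Choose $\eta>0$ with $U^*U-\eta>0$ in $\mathfrak B\boxtimes\gA^+$. If $U^*U-\eta\notin\Sigma$, then Hahn--Banach gives a state of $\mathcal P$ which is $\leq0$ on this element. Its GNS representation is bounded. By Lemma \ref{lemma:corner}(b) it extends to $\mathfrak B\boxtimes\gA^+$, which is a contradiction.

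So $U^*U-\eta=\sum_lq_l^*q_l$, where $q_l=\sum_{i\leq n_0}q_{li}\boxtimes x_i$ for some even $n_0\geq k$. The self-adjoint graded matrix
\[
T:=[\zeta_i^*\zeta_j]-\eta e_{00}-\sum_l[q_{li}^*q_{lj}]
\]
satisfies $\sum_{i,j}T_{ij}\boxtimes x_i^*x_j=0$ in $\mathcal P$. Looking at each degree separately, we find that $T=\sum_{r\in R_{n_0}}r\otimes s_r$ with $s_r\in\mathfrak Bg_r$. Put $t_r:=s_r/2$ for $r\in R_{n_0}$, and $t_r:=0$ otherwise. Since $\eta_n\to0$, the claim follows.

The claim gives a graded homomorphism $\gD_n\to\mathfrak B\rtimes G$. Let $\sigma[U]$ be its class in $\colim_nE^G(D_n,B)$. For fixed $\zeta$ and $n$, the possible $t$ form a convex set, so the choice of $t$ is irrelevant.

Suppose that two tuples $\zeta$ give the same class in $K_1$. After adding zeros, they are joined by a path of tuples for which $U$ is invertible, again by density. The claim for $C([0,1],B)$ shows that they have the same image. So $\sigma$ is well defined. It is additive and natural, and Remark \ref{rem:natural} applies.

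We have $\kappa\sigma=\id$ by Lemma \ref{lemma:corner}(c). For $B=D_n$ and $U=u_n$, we may take $\zeta_i=j(z_i)$ together with the elements $j(t_r)$. By Lemma \ref{lemma:corner}(a), $\sigma\kappa$ therefore fixes the class of $\id_{D_n}$. By naturality on $\Es$, we get $\sigma\kappa=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Put $Z_n:=SD_n$, still indexed by the even integers, so that $\langle B,Z_n\rangle_0=\langle B,D_n\rangle_1$. Choose homotopies expressing the compatibility of the classes $[\tilde u_n]$. By the Yoneda lemma, they define a map of towers of spectrum-valued functors
\[
\map(A_{\nu(n)},?)\longrightarrow\langle?,Z_n\rangle .
\]
By Proposition \ref{prop:ev}, applied to $B$ and its suspensions, it is a pro-isomorphism on all homotopy groups at every $B$. So it induces an equivalence on limits. By (E3), the limit on the left is $\map(A,?)$. This proves (b).

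The image of $\id_A$ is the required point $u$, and its components are the classes $[u_n]$. Hence (a) follows from Proposition \ref{prop:univ}.
\end{proof}

\section{Self-duality}

\begin{proof}[Proof of Theorem \ref{thm:selfdual}]
Restriction identifies $\mathrm{Fun}^{\mathrm L}(\EG,\Sp)$ with a full subcategory of the exact functors $\Es\to\Sp$, namely those preserving countable colimits. The functor $\Phi$ preserves colimits. For separable $A$, Theorem \ref{thm:tower}(a) and the Yoneda lemma give
\begin{equation}\label{eq:yoneda}
\map(\Phi A,F)\simeq\lim_nF(Z_n).
\end{equation}

\emph{Full faithfulness.} Take $F=\Phi B$ in \eqref{eq:yoneda}. The composite
\[
\map(A,B)\to\map(\Phi A,\Phi B)\simeq\lim_n\langle B,Z_n\rangle
\]
is the map induced by $u$. For separable $B$, it is an equivalence by Theorem \ref{thm:tower}(b). Both ends preserve $\aleph_1$-filtered colimits in $B$, so it is an equivalence for all $B\in\EG$. Finally, $\map(A,B)$ and $\map(\Phi A,\Phi B)$ both turn colimits in $A$ into limits. So $\Phi$ is fully faithful.

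\emph{Essential surjectivity.} The functor $\Phi$ has a right adjoint. So it suffices to show that $F\simeq0$ whenever $\map(\Phi D,F)\simeq0$ for all separable $D$.

Let $A=\colim A_n$ be as in \S\ref{sec:tower}, and let $a\in\pi_0F(A)$. Then $a$ comes from some $a_n\in\pi_0F(A_n)$. Define a natural transformation
\[
\tau:\langle B,Z_n\rangle_0\to\pi_0F(B),\qquad y\mapsto\ev_n(y)_*(a_n).
\]
By Proposition \ref{prop:ev}, we have $\tau[u_n]=a$.

Let $(Z'_m)$ be the tower that Theorem \ref{thm:tower} attaches to $Z_n$. The source of $\tau$ is $\colim_mE^G(Z'_m,?)$, so $\tau$ corresponds to an element of $\lim_m\pi_0F(Z'_m)$. By the Milnor sequence and \eqref{eq:yoneda}, this group is a quotient of $\pi_0\map(\Phi Z_n,F)=0$. Thus $\tau=0$ and $a=0$. Every object of $\Es$ is isomorphic to such an $A$, so $F\simeq0$.

\emph{Countably valued functors.} Let $\mathcal T$ be the countable family of universal $G$-algebras given by finitely many bounded generators and finitely many conditions $\|q\|\leq c$. Here $c$ is rational, and $q$ is a $*$-polynomial over $\mathbb Q(i)$ in the translates of the generators. Every separable $G$-algebra is the inductive limit of a sequence in $\mathcal T$. Therefore the functor
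\[
H(A):=\bigoplus_{T\in\mathcal T,\ i\in\mathbb Z}\langle A,T\rangle_i
\]
detects equivalences in $\EG$, by what we have just proved. It has countable values on $\Es$.

Suppose that $F\simeq\Phi A$ is countably valued, so that $H(A)$ is countable. Write $A$ as an $\aleph_1$-filtered colimit of objects $A^\lambda$ of $\Es$. Choose $\lambda_1$ such that $H(A^{\lambda_1})\to H(A)$ is onto. Then choose maps $\lambda_k\to\lambda_{k+1}$ which kill the kernel of $H(A^{\lambda_k})\to H(A)$. The map $\colim_kA^{\lambda_k}\to A$ is an equivalence, and its source lies in $\Es$.
\end{proof}

\section{Duality and the Baum--Connes conjecture}\label{sec:BC}

\subsection{Reduced crossed products via maximal ones}

Let $C$ be a unital separable $G$-algebra. As in \cite{BGW}, let $B\rtimes_CG$ be the closure of $C_c(G,B)$ in $(B\otimes C)\rtimes G$. Let $\iota:C\to Y_C$ be the universal unital completely positive map to a $\Cstar$-algebra \cite{KW}. The algebra $Y_C$ is separable, it is generated by $\iota(C)$, and it inherits an action of $G$.

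\begin{prop}\label{prop:Y}
The algebra $B\rtimes_CG$ embeds in $(B\otimes Y_C)\rtimes G$, and the embedding induces an isomorphism $K_*(B\rtimes_CG)\cong\langle B,Y_C\rangle_*$.
\end{prop}

\begin{proof}
Maximal tensor and crossed products are functorial for equivariant completely positive maps (see \cite{BEW}). We have such maps $\iota:C\to Y_C$ and $Y_C\to C$, both unital. So the two crossed products induce the same norm on $C_c(G,B)$.

Both functors are split exact in $B$ and commute with tensoring by $C(S^1)$. Hence it suffices to treat $K_1$ for unital $B$. We apply Theorem \ref{thm:elim} to
\[
\mathcal D=(B\otimes Y_C)\rtimes G,\qquad\mathcal B=B\rtimes_CG,\qquad\mathcal Z=\iota(C).
\]
A $\mathcal B$-invariant subspace $\mathcal M$ reduces $B$ and $G$. So the compression of $\iota$ to $\mathcal M$ is unital, completely positive and covariant, and it commutes with $B$. It extends to a representation of $Y_C$ which is again covariant and commutes with $B$. This verifies ($*$).

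Since $\mathcal B$ is a $\Cstar$-subalgebra, a matrix over $\mathcal B$ that is invertible over $\mathcal D$ is invertible over $\mathcal B$. The theorem therefore says that $K_1(\mathcal B)\to K_1(\mathcal D)$ is bijective.
\end{proof}

\subsection{The criterion}

Let $\CC\subset\KK^G$ consist of the algebras that are $\KK^L$-contractible for every finite subgroup $L\leq G$. Let $\langle\CI\rangle$ be the localizing subcategory generated by the algebras induced from finite subgroups. We use the following results of Meyer and Nest \cite[Theorems 4.7 and 5.2]{MN}. Every $B\in\KK^G$ sits in an exact triangle whose other two terms are $\tilde B\in\langle\CI\rangle$ and an object of $\CC$, and the assembly map for $B$ is
\[
K_*(\tilde B\rtimes_rG)\to K_*(B\rtimes_rG).
\]
For $B=\C$, this is the Dirac triangle $P\to\C\to N$. It follows that $G$ satisfies the conjecture with coefficients if and only if $K_*(B\rtimes_rG)=0$ for all $B\in\CC$.

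Tensoring with a fixed algebra is a triangulated functor on $\KK^G$ that preserves countable sums and the subcategory $\CC$. For $B\in\CC$, the functor $?\otimes B$ kills all algebras induced from finite subgroups. Hence
\begin{equation}\label{eq:PB}
P\otimes B\simeq0\quad\text{and}\quad N\otimes B\simeq B\qquad(B\in\CC).
\end{equation}

\begin{thm}\label{thm:criterion}
For every countable group $G$ and every unital separable $G$-algebra $C$, the following are equivalent:
\begin{itemize}
\item[(i)] $K_*(B\rtimes_CG)=0$ for all $B\in\CC$.
\item[(ii)] $N\otimes Y_C\simeq0$ in $\Es$.
\item[(iii)] The composite $P\to\C\to Y_C$ is invertible in $\Es$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i). For every separable $D$ we have $N\otimes D\in\CC$. By Proposition \ref{prop:Y},
\[
\langle N\otimes Y_C,D\rangle_*\cong K_*\big((N\otimes D)\rtimes_CG\big)=0 .
\]
Theorem \ref{thm:tower} now gives (ii).

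Assume (ii), and let $B\in\CC$. By Proposition \ref{prop:Y} and \eqref{eq:PB},
\[
K_*(B\rtimes_CG)\cong\langle N\otimes B,Y_C\rangle_*\cong\langle B,N\otimes Y_C\rangle_*=0 .
\]

It remains to compare (ii) and (iii). A finite subgroup $L$ fixes some state $\varphi$ of $C$. The maps $(1-s)\iota+s\varphi(\cdot)1$ induce an $L$-equivariant contraction of $Y_C$ onto $\C$. So the cone of $\C\to Y_C$ lies in $\CC$, and $P\to P\otimes Y_C$ is invertible by \eqref{eq:PB}. The morphism in (iii) is this map followed by $P\otimes Y_C\to Y_C$. The cone of the latter is $N\otimes Y_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BC}]
An exact group acts amenably on a compact metrizable space $X$ \cite{Oz,AD}. For such an action, the maximal and reduced crossed products of $B\otimes C(X)$ agree for every $B$ \cite{AD}. Hence $B\rtimes_{C(X)}G=B\rtimes_rG$. For $C=C(X)$, condition (i) of Theorem \ref{thm:criterion} is therefore the Baum--Connes conjecture with coefficients, and $Y_C=Y$.
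\end{proof}

\end{document}
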